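\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\def\X{{\cal X}}
\def\Var{\mathrm{Var}}
\def\sd{\mathrm{sd}}
\begin{document}

\begin{center}
{\LARGE\bf Avoiding Backtracking in MCMC:\\[6pt]
A Short Proof by Reading the Path Both Ways}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} I give a short proof of Neal's (2004) theorem that
modifying a finite reversible Markov chain to discourage backtracking
cannot increase the asymptotic variance of an MCMC estimator. Apart from
end terms, the sum of function values along the modified chain is the
average of a martingale and the same martingale computed from the reversed
path. The variance of this martingale per step is at most the asymptotic
variance of the original chain, so the result follows from the triangle
inequality. The argument needs no stratification, no central limit theorem,
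and no differentiation of resolvents, and it gives a bound for runs of every
length. I also prove the other claims in the theorem. One of them,
irreducibility of the modified chain, turns out to have exactly one
exception, in which all the other claims still hold.

\section{Introduction}

A reversible Markov chain often wastes time by returning to the state it has
just left. Neal (2004) showed how to discourage such returns, using a chain
that remembers its previous state, and proved that this never increases the
asymptotic variance of a Markov chain Monte Carlo (MCMC) estimator. His
proof changes the transition probabilities one pair at a time, cuts the path
into blocks, and interprets each change as partial stratification of these
blocks. Two lemmas based on the central limit theorem then convert this into
an inequality between variances.

The simplest earlier proof that I know of is due to Andrieu and Livingstone
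(2021). They replace asymptotic variance by a discounted version, join the
two transition operators by a line, and differentiate the resolvent along
that line. The derivative has the required sign for functions that are
symmetric in the previous and current states. To reach Neal's statement, one
then passes from symmetric functions to functions of the current state, and
takes a limit to remove the discount. Maire, Douc, and Olsson (2014,
Lemma~18) give a related comparison for products of two reversible updates,
assuming that the autocovariances are absolutely summable. Both of these
results apply to a much wider class of chains than Neal's.

In this paper, I show that Neal's inequality follows from one identity along
the path of the chain, together with the fact that a sum of squares grows
when its weights are increased. There are no intermediate chains and no
discounting. The variance of the modified chain is bounded directly, without
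finding any formula for it.

The ingredients have a history. Writing a sum as the average of a forward and
a backward martingale is the idea of Lyons and Zheng (1988). It was used for
finite reversible chains by Naor, Peres, Schramm, and Sheffield (2006), and
for non-reversible processes by Wu (1999). The symmetry of the modified chain
under reversal of its path appears in Neal's proof, and is called
``trajectorial reversibility'' by Diaconis and Miclo (2013). The comparison
of sums of squares is the usual one behind Peskun's (1973) theorem (see
Tierney 1998). What I believe to be new is the choice of martingale. It is
found by solving the Poisson equation for the \emph{original} chain, and then
a second Poisson equation among the neighbours of each state.

\section{Preliminaries}\label{sec-prelim}

All state spaces are finite. For a transition matrix $P$ and a function $u$,
let $Pu(x)=\sum_y P(x,y)u(y)$. We say that $P$ is reversible with respect to
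$\rho$ if $\rho(x)P(x,y)=\rho(y)P(y,x)$ for all $x$ and $y$, in which case
$\rho$ is invariant. The asymptotic variance of a sequence of estimators
$\hat\mu_n$ is $\lim_{n\to\infty} n\Var(\hat\mu_n)$.

Random variables $A_1,A_2,\ldots$ are martingale differences if each has mean
zero given the past. They are then uncorrelated, so the variance of their sum
is $\sum_t E[A_t^2]$. Nothing else about martingales will be needed. I will
also use the triangle inequality for standard deviations,
$\sd(A+B)\le\sd(A)+\sd(B)$.

The next lemma is the standard description of asymptotic variance through the
Poisson equation (see Gordin and Lif\v{s}ic 1978). Its proof is included in
the Appendix.

\textbf{Lemma 1:} {\em Let $Z_1,Z_2,\ldots$ be an irreducible finite Markov
chain with transition matrix $P$, invariant distribution $\rho$, and any
initial distribution. If $h$ has mean zero under $\rho$, there is a function
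$u$ with $u-Pu=h$. Moreover, the expectation of $\sum_{t=1}^n h(Z_t)$ is
bounded in $n$, and
\[
 \lim_{n\to\infty}\frac1n\,\Var\Big(\sum_{t=1}^n h(Z_t)\Big)
 \ =\ \sum_{x,y}\rho(x)P(x,y)\,\big(u(y)-Pu(x)\big)^2 .
\]}

\section{Neal's theorem on modifying a chain to avoid
backtracking}\label{sec-theorem}

Let $X_1,X_2,\ldots$ be an irreducible chain on $\X$ whose transition matrix,
$T$, is reversible with respect to $\pi$. Call $y$ a \emph{neighbour} of $x$
if $T(x,y)>0$, and in that case call $(x,y)$ an \emph{arrow}. The neighbour
relation is symmetric, and a state may be its own neighbour. Let $\ddot\X$ be
the set of arrows, on which we have the positive distribution
\[
 \ddot\pi(x,y)\ =\ \pi(x)T(x,y)\ =\ \ddot\pi(y,x).
\]

The modified chain, having come to $x$ from $y$, moves on to $z$ with
probability $U_x(y,z)$. Here each $U_x$ is a transition matrix on $\X$, and
we require that for all $x,y,z$ with $y\ne z$,
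\begin{align}
 T(x,y)\,U_x(y,z)\ &=\ T(x,z)\,U_x(z,y), \label{eq-balance}\\
 U_x(y,z)\ &\ge\ T(x,z). \label{eq-dominate}
\end{align}
By~(\ref{eq-balance}), $U_x$ takes neighbours of $x$ only to neighbours of
$x$, so I will regard it as a transition matrix on these neighbours. As such,
it is reversible with respect to $T(x,\cdot)$. Neal's main example is the
update of Liu (1996), for which
\begin{equation}
 U_x(y,z)\ =\ \frac{T(x,z)}{1-\min\,[\,T(x,y),\,T(x,z)\,]},
 \qquad y\ne z. \label{eq-liu}
\end{equation}

One situation needs separate mention. Suppose that $T$ is the simple random
walk on a cycle of three or more states, and that every $U_x$ exchanges the
two neighbours of $x$ with probability one, as it does under~(\ref{eq-liu}).
The modified chain then goes around the cycle forever in the direction in
which it started, so it is reducible. I will call this the \emph{circling
case}. Neal's statement of claim~(a) below omits this exception. His argument
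for that claim can apply~(\ref{eq-dominate}) with $y=z$, where it is not
assumed.

\textbf{Theorem (Neal 2004, Theorem 2, with claim (a) corrected):} {\em
Suppose that (\ref{eq-balance}) and~(\ref{eq-dominate}) hold. Let
$(W_0,W_1),\,(W_1,W_2),\ldots$ be the Markov chain on $\ddot\X$ that moves
from $(y,x)$ to $(x,z)$ with probability $U_x(y,z)$. Let $f$ be a function on
$\X$ with mean $\mu$ under $\pi$, and put
\[
 \hat\mu_n=\frac1n\sum_{t=1}^n f(X_t),\qquad
 \hat\mu'_n=\frac1n\sum_{t=1}^n f(W_t).
\]
Then, whatever the initial distributions: (a) the modified chain is
irreducible, except in the circling case; (b) it leaves $\ddot\pi$ invariant;
(c) it is not reversible with respect to $\ddot\pi$ if $\X$ has three or more
elements; (d) the bias of $\hat\mu'_n$ is $O(1/n)$; (e) the asymptotic
variances, $V$ for $\hat\mu$ and $V'$ for $\hat\mu'$, exist and satisfy
$V'\le V$.}

\section{A special case of Peskun's theorem}\label{sec-local}

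Before proving the theorem, I will look at a single matrix $U_x$.
Condition~(\ref{eq-dominate}) compares it with independent sampling from
$T(x,\cdot)$. The following lemma is all that we need from this comparison.
For a distribution $p$, write
$\langle\phi,\psi\rangle=\sum_y p(y)\phi(y)\psi(y)$ and
$\|\phi\|^2=\langle\phi,\phi\rangle$.

\textbf{Lemma 2:} {\em Let $U$ be a transition matrix on a finite set,
reversible with respect to a positive distribution $p$, with $U(y,z)\ge p(z)$
whenever $y\ne z$. If $\phi$ has mean zero under $p$, there is a function
$\psi$ with $\psi-U\psi=\phi$ and $\|\psi\|\le\|\phi\|$.}

\textbf{Proof:} For any $\psi$ with mean zero,
\begin{equation}
\begin{split}
 \langle\psi,\,\psi-U\psi\rangle
 \ &=\ \frac12\sum_{y,z}p(y)\,U(y,z)\,\big(\psi(y)-\psi(z)\big)^2\\
 \ &\ge\ \frac12\sum_{y,z}p(y)\,p(z)\,\big(\psi(y)-\psi(z)\big)^2
 \ =\ \|\psi\|^2 .
\end{split}\label{eq-squares}
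\end{equation}
Both equalities come from expanding the square, and the inequality holds
because terms with $y=z$ vanish. The Cauchy--Schwarz inequality now gives
$\|\psi-U\psi\|\ge\|\psi\|$. Thus $I-U$, which maps the space of mean-zero
functions into itself, is one-to-one on that space, hence onto, and its
inverse does not increase norms. \hfill$\Box$

Together with Lemma~1, this shows that $U$ is at least as efficient as
independent sampling, which is a special case of Peskun's theorem.

\section{Proof of Neal's theorem}\label{sec-proof}

Subtracting a constant from $f$, we may assume that $\mu=0$. I will take the
claims in turn. Claim~(e) is the main one.

\subsection*{Claim (a): The modified chain is irreducible unless it circles}

By claim~(b), whose proof does not use~(a), the chain has a positive
invariant distribution, and so has no transient states. The arrows therefore
fall into closed irreducible classes. Write $\sim$ for being in the same
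class. By~(\ref{eq-dominate}),
\begin{equation}
 (y,x)\sim(x,z)\quad\text{whenever $y$ and $z$ are distinct neighbours of $x$.}
 \label{eq-link}
\end{equation}
Suppose that some arrow $(x,y)$ is in the same class as its reverse. For any
other neighbour $z$ of $x$, (\ref{eq-link}) puts both $(x,z)$ and $(z,x)$ in
this class too. The same reasoning now applies at each neighbour of $x$, and
so, as $T$ is irreducible, at every state. Hence there is only one class.

Such an arrow exists if some state is its own neighbour, or if $U_x(y,y)>0$
for some arrow $(x,y)$. The latter is forced if $x$ has only one neighbour.
Such an arrow also exists if some $x$ has three distinct neighbours, $y$,
$z$, and $w$, since then $(y,x)\sim(x,z)\sim(w,x)\sim(x,y)$.

If none of these things happens, each $x$ has exactly two neighbours, both
different from $x$, and $U_x$ exchanges them. The states then form a cycle,
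and~(\ref{eq-balance}) shows that the two neighbours of $x$ are equally
likely under $T(x,\cdot)$. This is the circling case.

\subsection*{Claim (b): The distribution $\ddot\pi$ is invariant}

If $(W_0,W_1)$ has distribution $\ddot\pi$, the probability that
$(W_0,W_1,W_2)=(y,x,z)$ is
\begin{equation}
 r(y,x,z)\ =\ \pi(x)\,T(x,y)\,U_x(y,z)\ =\ r(z,x,y), \label{eq-triple}
\end{equation}
where the second equality is~(\ref{eq-balance}). So $(W_1,W_2)$ has the same
distribution as $(W_1,W_0)$, which is $\ddot\pi$.

\subsection*{Claim (c): The modified chain is not reversible}

If $\X$ has three or more elements, irreducibility of $T$ implies that some
$x$ has distinct neighbours $y$ and $z$. The transition from $(y,x)$ to
$(x,z)$ has positive probability, by~(\ref{eq-dominate}). A transition from
$(x,z)$ to $(y,x)$ is impossible, since it would require that $z=y$.

\subsection*{Claim (d): The bias is $O(1/n)$}

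In the circling case, $\pi$ is uniform, so $f$ sums to zero over each lap,
and $\sum_{t=1}^n f(W_t)$ is bounded. Otherwise, apply Lemma~1 to the
modified chain and the function $(x,y)\mapsto f(y)$, which has mean zero
under $\ddot\pi$.

\subsection*{Claim (e): Asymptotic variance does not increase}

In the circling case, the sums are bounded, so $V'=0$. Otherwise, Lemma~1
shows that $V'$ exists and does not depend on the initial distribution. We
may therefore give $(W_0,W_1)$ the distribution $\ddot\pi$.

\subsubsection*{Step 1: The path has the same distribution when reversed}

The probability that $W_0,\ldots,W_{n+1}$ follows a given path of arrows,
$w_0,\ldots,w_{n+1}$, is
\[
 \ddot\pi(w_0,w_1)\prod_{t=1}^n U_{w_t}(w_{t-1},w_{t+1})
 \ =\ \prod_{t=1}^n r(w_{t-1},w_t,w_{t+1})\ \Big/\
      \prod_{t=1}^{n-1}\ddot\pi(w_t,w_{t+1}).
\]
By~(\ref{eq-triple}) and the symmetry of $\ddot\pi$, the right side is the
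same for the reversed path.

\subsubsection*{Step 2: Splitting the old variance among the states}

Using Lemma~1, choose $g$ with $g-Tg=f$. For each neighbour $y$ of $x$, let
\[
 \phi_x(y)\ =\ g(y)-Tg(x)\ =\ g(y)-g(x)+f(x).
\]
Then $\phi_x$ has mean zero under $T(x,\cdot)$. Writing $\|\cdot\|_x$ for the
norm defined by $T(x,\cdot)$, the formula in Lemma~1 becomes
$V=\sum_x\pi(x)\,\|\phi_x\|_x^2$.

\subsubsection*{Step 3: A martingale for the new chain with no more variance}

For each $x$, apply Lemma~2 to $U_x$, with $p=T(x,\cdot)$, to obtain $\psi_x$
with $\psi_x-U_x\psi_x=\phi_x$ and $\|\psi_x\|_x\le\|\phi_x\|_x$. Define
\[
 D(y,x,z)\ =\ \psi_x(z)-U_x\psi_x(y),\qquad
 M\ =\ \sum_{t=1}^n D(W_{t-1},W_t,W_{t+1}).
\]
Term $t$ of $M$ is $\psi_{W_t}(W_{t+1})$ minus its conditional mean given
$W_0,\ldots,W_t$, so the terms are martingale differences. Subtracting a
conditional mean cannot increase a second moment, and $(W_t,W_{t+1})$ has
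distribution $\ddot\pi$. Therefore
\begin{equation}
 \Var(M)\ \le\ n\sum_x\pi(x)\,\|\psi_x\|_x^2
 \ \le\ n\sum_x\pi(x)\,\|\phi_x\|_x^2\ =\ nV. \label{eq-varM}
\end{equation}

\subsubsection*{Step 4: Adding the two directions}

Let $M^*=\sum_{t=1}^n D(W_{t+1},W_t,W_{t-1})$. This is $M$ computed from the
reversed path, so by Step~1 it has the same distribution as $M$. From the
definitions of $D$, $\psi_x$, and $\phi_x$,
\[
 D(y,x,z)+D(z,x,y)\ =\ \phi_x(y)+\phi_x(z)
 \ =\ 2f(x)\,+\,\big[\,g(y)-2g(x)+g(z)\,\big].
\]
When we sum this along the path, the terms in brackets telescope, leaving
\[
 2\sum_{t=1}^n f(W_t)\ =\ M\,+\,M^*\,+\,\big[g(W_1)-g(W_0)\big]
 \,-\,\big[g(W_{n+1})-g(W_n)\big].
\]
By stationarity, the last two terms have the same standard deviation, $c$,
which does not depend on $n$. The triangle inequality and~(\ref{eq-varM})
give
\begin{equation}
 \sd\Big(\sum_{t=1}^n f(W_t)\Big)\ \le\ \sqrt{nV}+c. \label{eq-final}
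\end{equation}
Dividing by $\sqrt n$ and letting $n\to\infty$, we obtain $V'\le V$.
\hfill$\Box$

\section{Two further bounds from the same proof}

First, (\ref{eq-final}) holds for every $n$, and its constant is easy to
find. We have $g(W_1)-g(W_0)=\phi_{W_0}(W_1)-f(W_0)$, and the two terms on
the right are uncorrelated, since $\phi_x$ has mean zero. Hence
$c^2=V+\Var_\pi(f)$, and for the modified chain started from $\ddot\pi$,
\[
 \sd(\hat\mu'_n)\ \le\ \sqrt{V/n}\ +\ \sqrt{V+\Var_\pi(f)}\,\big/\,n .
\]

Second, suppose that for some $\gamma\in[1,2]$ we have
$U_x(y,z)\ge\gamma\,T(x,z)$ whenever $y$ and $z$ are distinct neighbours of
$x$. Dropping the subscript $x$, the argument for~(\ref{eq-squares}) then
gives $\langle\psi,\phi\rangle\ge\gamma\|\psi\|^2$. By the Cauchy--Schwarz
inequality, $\|\psi\|\le\|\phi\|/\gamma$, and so
$\langle\psi,\phi\rangle\le\|\phi\|^2/\gamma$. Given that $W_t=x$, the exact
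second moment of term $t$ of $M$ is
\[
 \|\psi\|^2-\|U\psi\|^2\ =\ \|\psi\|^2-\|\psi-\phi\|^2
 \ =\ 2\langle\psi,\phi\rangle-\|\phi\|^2\ \le\ (2/\gamma-1)\,\|\phi\|^2 .
\]
Using this in~(\ref{eq-varM}) shows that $V'\le(2/\gamma-1)\,V$.

For Liu's update~(\ref{eq-liu}), if every non-zero entry of $T$ is at least
$\epsilon\le1/2$, we can take $\gamma=1/(1-\epsilon)$, and get
$V'\le(1-2\epsilon)\,V$. In Neal's example of a walk on a line,
$\epsilon=1/2$, and we recover his observation that $V'=0$. In his example of
a walk on a rectangle, $\epsilon=1/4$, so asymptotic variance is at least
halved, for every $f$.

\section{Conclusion}

The proof above separates the roles of the hypotheses in Neal's theorem.
Reversibility of $T$ and condition~(\ref{eq-balance}) make the path look the
same in both directions, which lets us control the sum by a single
martingale. Condition~(\ref{eq-dominate}) makes each $U_x$ at least as
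efficient as independent sampling of a neighbour, which controls the variance
of that martingale. The comparison of two chains on the whole space is
thereby reduced to a comparison with independent sampling at each state.

\section*{Appendix: Proof of Lemma 1}

If $Pu=u$, the set of states where $u$ is largest is closed under
transitions, so $u$ is constant, by irreducibility. The range of $I-P$
therefore has codimension one. This range consists of functions with mean
zero under $\rho$, so it contains all of them, and we can solve $u-Pu=h$.
Then
\[
 \sum_{t=1}^n h(Z_t)\ =\ \sum_{t=1}^n A_t\ +\ u(Z_1)-u(Z_{n+1}),
 \qquad\text{where } A_t=u(Z_{t+1})-Pu(Z_t).
\]
The $A_t$ are martingale differences, so the expectation of the left side is
at most $2\max|u|$ in absolute value. Also,
$\Var(\sum_{t=1}^n A_t)=\sum_{t=1}^n E[q(Z_t)]$, where
$q(x)=\sum_y P(x,y)(u(y)-Pu(x))^2$. Applying the bound on expectations to
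$q-E_\rho[q]$ in place of $h$ shows that this variance is
$nE_\rho[q]+O(1)$. The two end terms change the standard deviation by only a
bounded amount, so the limit in the lemma is $E_\rho[q]$. \hfill$\Box$

\section*{References}

\begin{description}
\itemsep 0pt

\item[] Andrieu, C.\ and Livingstone, S.\ (2021) ``Peskun--Tierney ordering
for Markovian Monte Carlo: Beyond the reversible scenario'', {\em Annals of
Statistics}, vol.~49, pp.~1958--1981. See Sections~2.2 and~3.4 of
arXiv:1906.06197.

\item[] Diaconis, P.\ and Miclo, L.\ (2013) ``On the spectral analysis of
second-order Markov chains'', {\em Annales de la Facult\'e des Sciences de
Toulouse: Math\'ematiques}, vol.~22, pp.~573--621.

\item[] Gordin, M.~I.\ and Lif\v{s}ic, B.~A.\ (1978) ``The central limit
theorem for stationary Markov processes'', {\em Soviet Mathematics Doklady},
vol.~19, pp.~392--394.

\item[] Liu, J.~S.\ (1996) ``Peskun's theorem and a modified discrete-state
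Gibbs sampler'', {\em Biometrika}, vol.~83, pp.~681--682.

\item[] Lyons, T.~J.\ and Zheng, W.\ (1988) ``A crossing estimate for the
canonical process on a Dirichlet space and a tightness result'',
{\em Ast\'erisque}, vol.~157--158, pp.~249--271.

\item[] Maire, F., Douc, R., and Olsson, J.\ (2014) ``Comparison of
asymptotic variances of inhomogeneous Markov chains with application to
Markov chain Monte Carlo methods'', {\em Annals of Statistics}, vol.~42,
pp.~1483--1510.

\item[] Naor, A., Peres, Y., Schramm, O., and Sheffield, S.\ (2006) ``Markov
chains in smooth Banach spaces and Gromov-hyperbolic metric spaces'',
{\em Duke Mathematical Journal}, vol.~134, pp.~165--197.

\item[] Neal, R.~M.\ (2004) ``Improving asymptotic variance of MCMC
estimators: Non-reversible chains are better'', Technical Report No.~0406,
Department of Statistics, University of Toronto, arXiv:math/0407281.

\item[] Peskun, P.~H.\ (1973) ``Optimum Monte-Carlo sampling using Markov
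chains'', {\em Biometrika}, vol.~60, pp.~607--612.

\item[] Tierney, L.\ (1998) ``A note on Metropolis-Hastings kernels for
general state spaces'', {\em Annals of Applied Probability}, vol.~8,
pp.~1--9.

\item[] Wu, L.\ (1999) ``Forward-backward martingale decomposition and
compactness results for additive functionals of stationary ergodic Markov
processes'', {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et
Statistiques}, vol.~35, pp.~121--141.

\end{description}

\end{document}
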